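\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{tikz}

\newcommand{\PoA}{\operatorname{\mathsf{PoA}}}
\newcommand{\PoS}{\operatorname{\mathsf{PoS}}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Location Games in the Manhattan Plane:\\
Which Convex Markets Have Equilibria?}
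\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On any network with uniformly distributed consumers, Hotelling's location game has a pure Nash equilibrium once there are enough retailers. We settle the corresponding question for convex planar markets with the Manhattan distance. If the market is a rectangle whose sides have slopes $\pm1$ and commensurable lengths, then equilibria exist for every large number $n$ of retailers. In every other convex market they exist for only finitely many $n$. On the disc and on the square there is none for any $n\ge3$, which proves the Manhattan version of a 1975 conjecture of Eaton and Lipsey. The $N\times N$ street grid has no equilibrium for $3\le n\le cN^2$, and this range is optimal up to the constant. Finally, for every norm in dimension $d$, the price of anarchy is asymptotically at most $2^{1/d}$, even for coarse correlated equilibria, and this constant cannot be improved.
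\end{abstract}

\noindent\emph{MSC Subject Classification}: Primary 91B72; secondary 91A06, 91A43.

\noindent\emph{Keywords}: Hotelling games, Voronoi games, Manhattan distance, pure equilibria, Eaton--Lipsey conjecture, price of anarchy.

\section{Introduction}

\subsection{The problem}

In the fixed-price version of the model of \citet{Hot}, each of $n$ retailers picks a location, consumers go to a nearest shop, and retailers maximize their market share. With uniformly distributed consumers, one-dimensional markets are well understood. A segment has a pure equilibrium unless $n=3$ \citep{EL}. Extending work of \citet{Pal}, \citet{FS} proved that every network has one for all large $n$. They also showed that, in the limit, the best equilibrium is optimal for the consumers and the worst costs them at most twice the optimum.

Cities and policy spaces usually have more than one dimension, and there the basic question of existence has stayed open. From numerical experiments with the Euclidean distance, \citet{EL} conjectured that a disc has no pure equilibrium with more than two firms. \citet{Sha} proved this for three firms. To our knowledge, existence for all large $n$ has not been decided in any bounded convex planar market, for either of the two standard distances of location theory, Euclidean and Manhattan.

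We treat the Manhattan distance, which is the travel distance on a fine grid of streets. Here the two lines of work suggest opposite answers. The market is two-dimensional, but it is a limit of networks, each of which has equilibria for all large $n$.

\subsection{Our contribution}

Our main result, Theorem~\ref{th:main}, decides existence for large $n$ in every convex planar market. No smoothness or symmetry is assumed. Equilibria exist for all large $n$ if the market is a rectangle with sides of slopes $\pm1$ and commensurable lengths. In any other market there is no equilibrium for any large $n$. Thus adding competitors, which restores equilibrium on every network, destroys it in the plane outside one explicit family.

For the disc and the square we exclude every $n\ge3$ (Propositions~\ref{pr:disc} and~\ref{pr:rect}). The obstruction is also present in the network model itself. On the $N\times N$ grid no equilibrium exists for $3\le n\le cN^2$ (Theorem~\ref{th:grid}), whereas \citet{FS} provide one for $n\ge16N(N+1)$. A grid city with more than two shops is therefore in equilibrium only if the number of shops is at least a fixed fraction of the number of blocks.

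We also find the $d$-dimensional form of the bound $2$ on the price of anarchy. It is $2^{1/d}$, and it holds for every norm and for mixed and coarse correlated equilibria (Theorem~\ref{th:eff}). In the planar markets that have pure equilibria for large $n$, the price of anarchy tends to $\sqrt2$ and the price of stability to $1$.

The nonexistence proofs rely on the shape of the Manhattan ball. The original Euclidean conjecture remains open.

\subsection{Related literature}

For the Euclidean distance, \citet{OA} show that the hexagonal and square lattices are equilibria in the infinite plane. Bounded markets are studied by \citet{AO}, who characterize existence for two firms, and through simulations by \citet{OS}. Positive results for many players are available when the feasible locations form a finite set \citep{NS}, when the consumers do \citep{FHMT}, and, for approximate equilibria, on networks with nonuniform densities \citep{Fou}.

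\citet{DT} study the game in which players and consumers occupy the vertices of a graph. On grid graphs, \citet{SSXZ} analyze a four-player Voronoi game and construct equilibria with more players on narrow grids. For the related diffusion game, \citet{BFT} rule out three-player equilibria on all grids with both sides at least five. One of their tools is a diagonal move of a peripheral player, which is also our starting point. With many players this move need not be profitable, because players on a common diagonal tie on sets of positive area. Most of our work concerns these ties.

\citet{BFKK} solve a different Manhattan game, in which two players move in sequence and place many facilities each. Their condition that opposite quarters of a cell have equal area has a counterpart in Lemma~\ref{le:ties}. Our efficiency bound combines a deviation to a uniformly random point, an idea used by \citet{CHLM}, with a radial decomposition of the kind underlying the inequality of \citet{Kne} for parallel sets.

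\subsection{Organization of the paper}

Section~\ref{se:model} sets up the game. Section~\ref{se:exist} contains the classification of markets and Section~\ref{se:eff} the efficiency bounds. The disc, the square and the grid are the subject of Section~\ref{se:ex}.

\section{The model}\label{se:model}

\subsection{The market}

A \emph{market} is a compact convex set $S\subset\mathbb R^2$ with nonempty interior. We write $\lambda$ for area and put $\Lambda=\lambda(S)$. For $y=(y_1,y_2)$ let
\[
s(y)=y_1+y_2,\qquad t(y)=y_2-y_1,\qquad |y|=|y_1|+|y_2|=\max\{|s(y)|,|t(y)|\}.
\]
A closed ball of this norm is called a \emph{diamond}. A diamond of radius $h$ has area $2h^2$. The four closed quadrants with apex $x$ are $\NE(x)$, $\NW(x)$, $\SW(x)$ and $\SE(x)$.

The \emph{southwest face} of $S$ is the set of minimizers of $s$ on $S$. It is a point or a segment. The other three faces are defined in the same way from $-s$ and $\pm t$. Reflections in the axes and the exchange of coordinates preserve distances, so a statement proved for one diagonal direction holds for all four. We call $S$ a \emph{rational diagonal rectangle} if it is a rectangle whose sides have slopes $\pm1$ and whose side lengths have a rational ratio.

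\subsection{Retailers and consumers}

Consumers are spread over $S$ according to $\lambda$, and $n\ge2$ retailers are located at $\bx=(x^1,\dots,x^n)\in S^n$. Each consumer's demand is divided equally among the nearest occupied locations, and then equally among the retailers at each of them. Put $r_i(y)=\min_{j\ne i}|y-x^j|$ and
\[
V_i=\{y\in S:|y-x^i|<r_i(y)\},\qquad T_i=\{y\in S:|y-x^i|=r_i(y)\}.
\]
The set $V_i\cup T_i$ is the \emph{cell} of retailer $i$. A \emph{triple tie} is a set of positive area contained in the cells of three retailers.

\subsection{The normal-form game}

In the game $\mathcal L(n,S)$ the retailers are the players, each has action set $S$, and the payoff $\rho_i(\bx)$ is the demand served by $i$. Hence
\begin{equation}\label{eq:payoff}
\lambda(V_i)\le\rho_i(\bx)\le\lambda(V_i)+\tfrac12\lambda(T_i),\qquad \sum_i\rho_i(\bx)=\Lambda .
\end{equation}
Unless it is qualified, the word \emph{equilibrium} means pure Nash equilibrium.

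\section{Existence of equilibria}\label{se:exist}

\begin{theorem}\label{th:main}
For every market $S$ there is an integer $\bar n$ with the following property.
\begin{enumerate}[\rm(a)]
\item If $S$ is a rational diagonal rectangle, then $\mathcal L(n,S)$ has an equilibrium for every $n\ge\bar n$.
\item Otherwise $\mathcal L(n,S)$ has no equilibrium for any $n\ge\bar n$.
\end{enumerate}
\end{theorem}

The idea behind (b) is as follows. A player who minimizes $s$ gains by moving northeast, unless she ties with another such player. Two tied players share an outer region, next to the boundary, and an inner region of the same area. We find two of them for which a first-order condition bounds the length of the inner region's frontier by the sides of the outer region. An isoperimetric inequality then says that the inner region is too small, unless both regions are isosceles right triangles. This equality case propagates along the boundary and determines $S$.

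\subsection{Proofs}

\subsubsection*{Ties}

The first lemma, a case of a result of \citet{WH}, allows us to consider deviations outside $S$.

\begin{lemma}\label{le:dom}
For every $z\in\mathbb R^2$ there is $z'\in S$ such that $|y-z'|\le|y-z|$ for all $y\in S$.
\end{lemma}

\begin{proof}
The points of $\mathbb R^2$ that satisfy these inequalities form a nonempty compact set. Let $z'$ be one with least Euclidean distance to $S$, and suppose $z'\notin S$. After reflections, the vector from $z'$ to its Euclidean projection on $S$ has nonnegative coordinates. Then $S$ is disjoint from $\SW(z')$. A small move of $z'$ in the direction $(1,1)$ therefore increases no Manhattan distance to a point of $S$. It decreases the Euclidean distance to $S$, a contradiction.
\end{proof}

Define
\[
\Phi_i(z)=\lambda\{y\in S:|y-z|<r_i(y)\},\qquad \pi_i=\sup_{z\in\mathbb R^2}\Phi_i(z)=\sup_{z\in S}\Phi_i(z),
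\]
and, for signs $\iota,\kappa\in\{+1,-1\}$,
\[
C_i^{\iota,\kappa}=\{y\in S:\ -r_i(y)<\iota s(y-x^i)\le r_i(y),\ \ -r_i(y)<\kappa t(y-x^i)\le r_i(y)\}.
\]
Up to a null set, $C_i^{\iota,\kappa}$ consists of $V_i$ and the parts of $T_i$ in two adjacent quadrants of $x^i$. The sign $\iota$ selects $\NE$ or $\SW$, and $\kappa$ selects $\NW$ or $\SE$.

\begin{lemma}\label{le:ties}
A profile is an equilibrium if and only if $\sum_i\pi_i\le\Lambda$. In an equilibrium there is no triple tie, all four sets $C_i^{\iota,\kappa}$ have area $\pi_i=\rho_i$, and $T_i$ has equal areas in opposite quadrants of $x^i$.
\end{lemma}

\begin{proof}
Shift the $(s,t)$ coordinates of $x^i$ by $(\iota\eps,\kappa\eps)$ and let $\eps\downarrow0$. Fatou's lemma gives $\pi_i\ge\lambda(C_i^{\iota,\kappa})$. Averaging over the signs,
\begin{equation}\label{eq:secure}
\pi_i\ge\tfrac14\sum_{\iota,\kappa}\lambda(C_i^{\iota,\kappa})=\lambda(V_i)+\tfrac12\lambda(T_i)\ge\rho_i(\bx).
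\end{equation}
This holds wherever $i$ is located, and $\pi_i$ does not depend on $x^i$. Together with \eqref{eq:payoff}, it shows that $\pi_i$ is the supremum of the payoffs available to $i$. The first claim follows.

In equilibrium \eqref{eq:secure} consists of equalities. So the four sets have area $\pi_i$, and comparing them gives the claim on opposite quadrants. Also $\sum_i(\lambda(V_i)+\frac12\lambda(T_i))=\Lambda$, which excludes triple ties.
\end{proof}

\subsubsection*{Extreme players}

Throughout this part $\bx$ is an equilibrium.

\begin{definition}
Fix a player $i$, and suppose that $J=\{j:s(x^j)>s(x^i)\}$ is nonempty. Let
\[
g(y)=s(y)-s(x^i)-\min_{j\in J}|y-x^j|.
\]
The \emph{front} of $i$ is the boundary $\Gamma$ of the set $\{g\le0\}\subset\mathbb R^2$. Let $\ell$ denote length measured in the norm $\max\{|y_1|,|y_2|\}$, and put
\[
G_i=\ell\bigl(\Gamma\cap\inte(S\cap\NE(x^i))\bigr).
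\]
If $J$ is empty, take $g=-\infty$, $\Gamma=\emptyset$ and $G_i=0$.
\end{definition}

In $\NE(x^i)$ the distance to $x^i$ is $s(y)-s(x^i)$, and no player outside $J$ is nearer. So in that quadrant the cell of $i$ coincides with $S\cap\{g\le0\}$.

The function $g$ is continuous and piecewise affine, with partial derivatives in $\{0,2\}$. It is negative at $x^i$ and positive at $x^j$ for $j\in J$. Hence $\Gamma$ is a polygonal curve that meets every line of slope $1$ exactly once. Its pieces are horizontal, vertical or of slope $-1$. As one follows it to the northwest, $y_1$ does not increase and $y_2$ does not decrease. By convexity of $S\cap\NE(x^i)$,
\begin{equation}\label{eq:Gpos}
G_i>0\quad\text{if $g$ is positive at some point of }S\cap\inte\NE(x^i).
\end{equation}

\begin{definition}
A player is \emph{extreme} if she minimizes $s$ among all players. Extreme players have the same $g$ and $\Gamma$. Number them $1,\dots,k$ from southeast to northwest, so that $x^{i+1}=x^i+(-\delta_i,\delta_i)$ with $\delta_i\ge0$. For $1\le i<k$, players $i$ and $i+1$ form \emph{link} $i$. Put
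\begin{gather*}
a^i=x^i+(0,\delta_i),\qquad b^i=x^i-(\delta_i,0),\\
I_i=S\cap\NE(a^i)\cap\{g\le0\},\qquad O_i=S\cap\SW(b^i),\qquad L_i=\ell\bigl(\Gamma\cap\inte(S\cap\NE(a^i))\bigr).
\end{gather*}
Let $A_i$ and $B_i$ be the lengths of the parts of $S$ on the westward and southward half-lines from $b^i$, respectively. Set $A_0=L_0=B_k=L_k=0$. A link is \emph{active} if $\lambda(O_i)>0$. It is \emph{critical} if it is active and $L_i\le\min\{A_i,B_i\}$.
\end{definition}

See Figure~\ref{fi:link}. We drop the index when a single link is under discussion.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!25] (0,0)--(-1.5,0) arc (209.74:240.26:4.031)--cycle;
\fill[gray!25] (.8,.8)--(2.3,.8)--(2.3,1.2)--(1.3,2.2)--(.8,2.2)--cycle;
\draw[thick] (-2.016,1.649) arc (185:265:4.031) node[right]{$\partial S$};
\draw (-1.5,0)--node[above]{$A$}(0,0)--node[right]{$B$}(0,-1.5);
\draw (.8,2.2)--(.8,.8)--(2.3,.8);
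\draw[dotted] (0,0) rectangle (.8,.8);
\draw[very thick] (2.3,.3)--(2.3,1.2)--(1.3,2.2)--(.3,2.2);
\fill (.8,0) circle (2pt) node[right]{$x^i$};
\fill (0,.8) circle (2pt) node[above]{$x^{i+1}$};
\node at (.64,.64){$a$}; \node at (.16,.18){$b$};
\node at (1.4,1.35){$I$}; \node at (-.45,-.45){$O$}; \node at (2.05,1.9){$\Gamma$};
\end{tikzpicture}
\caption{A link. Its two players tie on the shaded regions.}\label{fi:link}
\end{figure}

\begin{lemma}\label{le:foc}
\begin{enumerate}[\rm(a)]
\item If a player $i$, extreme or not, shares her location, then both the westward and the southward half-line from $x^i$ meet $S$ in length at least $G_i$.
\item Every extreme player satisfies $G_i\le A_{i-1}+B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put the origin at $x^i$ and abbreviate $r=r_i(y)$, $s=s(y)$, $t=t(y)$. Fix a sign $\kappa$, and let $C=C_i^{+1,\kappa}$ and
\[
C(\eps)=\{y\in S:|s-2\eps|<r,\ -r<\kappa t\le r\}.
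\]
Consider deviations $z$ with $s(z)=2\eps$ and $\kappa t(z)\downarrow0$. Fatou's lemma gives $\lambda(C(\eps))\le\pi_i=\lambda(C)$.

Suppose that $y\in S$ satisfies $y_1,y_2>\eps$ and $0<g(y)<2\eps$. Then $|t|<s-2\eps<r<s$, so $y\in C(\eps)\setminus C$. Along each piece of $\Gamma$, the band $\{0<g<2\eps\}$ has area $\eps$ per unit of $\ell$-length. Therefore
\begin{equation}\label{eq:gain}
\eps G_i-o(\eps)\le\lambda(C(\eps)\setminus C)\le\lambda(C\setminus C(\eps)).
\end{equation}
Now let $y\in C\setminus C(\eps)$. Then $|y|\le r$ and $0<r+s\le2\eps$. If $r=s$, then $|y|\le\eps$, and such points have area $O(\eps^2)$. So we may assume that $r>|s|$.

(a) Here $r\le|y|$, so $r=\kappa t$. For $\kappa=+1$ we obtain $0<y_2\le\eps$ and $y_1<0$. For $\kappa=-1$ we obtain $0<y_1\le\eps$ and $y_2<0$. Since $S$ is compact, its area in either half-strip is at most $\eps$ times its length on the corresponding half-line, plus $o(\eps)$. Now use \eqref{eq:gain}.

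(b) By (a) we may assume that $i$ is alone at her location. Choose $j\ne i$ with $r=|y-x^j|$. Then $s(x^j)\le r+s\le2\eps$, so $j$ is extreme when $\eps$ is small. As $r>|s|$, we have $r=|t-t(x^j)|\ge|t|$.

Suppose that $j>i$. Then $t\le t(x^j)/2$, so an extreme player strictly between $x^i$ and $x^j$ would be nearer to $y$ than $j$ is. Hence $x^j=x^{i+1}=(-\delta_i,\delta_i)$. The inequalities $0<r+s\le2\eps$ and $t\le\delta_i$ now give
\[
-\delta_i<y_1\le-\delta_i+\eps,\qquad y_2\le\eps .
\]
Such points of $S$ have area at most $\eps B_i+o(\eps)$. In the same way, the case $j<i$ contributes at most $\eps A_{i-1}+o(\eps)$. Again \eqref{eq:gain} concludes.
\end{proof}

\begin{lemma}\label{le:critical}
Suppose that $G_i>0$ for all extreme players.
\begin{enumerate}[\rm(a)]
\item Every link satisfies $\lambda(I_i)=\lambda(O_i)$.
\item A critical link exists. Every critical link has $a,b\in S$ and $A,B>0$.
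\item If all critical links have $A=B=L$, then every active link is critical, inactive links have $L=0$, and $G_i=L_{i-1}+L_i$ for all extreme players.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a null set, the distances to two players can agree only where their gradients agree. So in $\NE(x^i)\cup\SW(x^i)$ an extreme player $i$ ties only with extreme players. Up to null sets,
\[
T_i\cap\NE(x^i)=I_{i-1}\cup I_i,\qquad T_i\cap\SW(x^i)=O_{i-1}\cup O_i,
\]
where sets with index $0$ or $k$ are empty. The overlaps in these unions are null, since there is no triple tie. Lemma~\ref{le:ties} and induction on $i$ give (a).

If a point of $\Gamma$ lies in $\inte(S\cap\NE(a^i))$, then all nearby points to its southwest lie in $I_i$. Hence inactive links have $L_i=0$. For the same reason, the parts of $\Gamma$ counted by $L_{i-1}$ and $L_i$ are disjoint. With $\alpha_i=A_i-L_i$ and $\beta_i=B_i-L_i$, Lemma~\ref{le:foc} yields
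\begin{equation}\label{eq:chain}
\alpha_{i-1}+\beta_i\ \ge\ G_i-L_{i-1}-L_i\ \ge\ 0\quad(1\le i\le k),\qquad\alpha_0=\beta_k=0 .
\end{equation}

Since $B_1\ge G_1>0$, we have $k\ge2$, and $S$ has a point strictly lower than all extreme players. By convexity, every link with $A_i>0$ is then active. Likewise $A_{k-1}\ge G_k>0$ implies that every link with $B_i>0$ is active. In particular link $1$ is active, and $\beta_1\ge0$.

Take any active link $j$ with $\beta_j\ge0$. Let $i\ge j$ be the first link with $\alpha_i\ge0$, which exists because $\alpha_{k-1}\ge0$. If $i>j$, then $\beta_i\ge-\alpha_{i-1}>0$. So link $i$ is critical, and $\beta_i>0$ whenever $\beta_j>0$.

Taking $j=1$ gives a critical link. Under the hypothesis of (c), the same argument shows that no $\beta_j$ is positive. By symmetry no $\alpha_j$ is positive. Then \eqref{eq:chain} forces all of them to vanish, and (c) follows.

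It remains to check the last part of (b). If $\delta_i=0$, then $a=b=x^i$ and $A,B\ge L=G_i>0$. If $\delta_i>0$, then $a$ is interior to the triangle spanned by $x^i$, $x^{i+1}$ and any point of $S\cap\inte\NE(a)$. Such a point exists by (a). So $a\in\inte S$, and similarly $b\in\inte S$.
\end{proof}

Call a link \emph{triangular} if $A=B=L>0$ and $I$ and $O$ are the isosceles right triangles with legs $L$ and right angles at $a$ and $b$. The hypotenuse of $O$ then lies in $\partial S$. So it lies in the southwest face, and this face is a segment.

\begin{lemma}\label{le:iso}
Under the hypothesis of Lemma~\ref{le:critical}, a critical link with $\Gamma\cap\inte\NE(a)\subset\inte S$ is triangular.
\end{lemma}

\begin{proof}
Put the origin at $a$. The open quadrant contains points with $g\le0$ and points with $g>0$. So $\Gamma$ meets it in an arc, which is bounded and has length $L$. This arc joins the vertical side of the quadrant to the horizontal side.

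A point $y$ of the arc splits it into two parts, of lengths at least $y_1$ and $y_2$. Thus $y_1+y_2\le L$, and $I$ is contained in the triangle with legs $L$. The convex set $O$ contains the right triangle with legs $A$ and $B$. Hence
\[
\tfrac12L^2\ \ge\ \lambda(I)=\lambda(O)\ \ge\ \tfrac12AB\ \ge\ \tfrac12L^2 ,
\]
and equality holds throughout.
\end{proof}

\subsubsection*{Many players}

Suppose now that $S$ has equilibria for infinitely many $n$, and let $n\to\infty$ along them. If a consumer is at distance $R$ from the nearest shop, then a player who moves there serves all of $S$ within distance $R/2$. By convexity this has area at least $\Lambda(R/(2\diam S))^2$. Some player earns at most $\Lambda/n$, so $R\le2\diam S/\sqrt n$. Hence all cells have diameter $o(1)$, and the extreme players are within $o(1)$ of the southwest face $F$.

Call a vector $e$ \emph{inward} if there is $\eps_0>0$ such that $y+\theta e\in S$ for all $\theta\in[0,\eps_0]$ and all $y\in S$ within distance $\eps_0$ of $F$.

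\begin{lemma}\label{le:ends}
Let $e=(1,\sigma)$ be inward, with $0<\sigma\le1$, and let $n$ be large. Then $G_i>0$ for all extreme players. If a critical link is not triangular, then $\sigma<1$, and $\Gamma$ contains an arc of length at most $L$ that joins the horizontal side of $\NE(a)$ to a point $P\in\inte\NE(a)$ on the upper boundary of $S$.
\end{lemma}

\begin{proof}
The point $x^i+\eps_0e$ is in $S$ but not in the cell of $i$, so \eqref{eq:Gpos} gives $G_i>0$.

Take a critical link and put the origin at $a$, so that $b=(-\delta,-\delta)$. Let $f(y)=y_2-\sigma y_1$. The convex hull $K$ of $(-\delta,0)$, $b-(A,0)$ and $b-(0,B)$ lies in $S\cap\SW(0)$, within $o(1)$ of the origin. We have $f(K)=[f_-,f_+]$, where
\[
f_-=f(b)-B\le-B<0,\qquad f_+=\max\{\sigma\delta,\ f(b)+\sigma A\}>0 .
\]
Every $y\in\inte\NE(0)$ near the origin with $f_-\le f(y)\le f_+$ is in the relative interior of a segment $[z,z+\eps_0e]\subset S$ with $z\in K$. If both inequalities are strict, then $y\in\inte S$.

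In particular, the ray from the origin in direction $e$ meets $\Gamma$ in $\inte(S\cap\NE(0))$. Consider the component of $\Gamma\cap\inte(S\cap\NE(0))$ through this point. It has length at most $L$ and lies in $I$. Let $P$ be its northwest end and $P'$ its southeast end. Then $f(P)>0>f(P')$. Call an end a \emph{wall end} if it lies in the open quadrant, and hence in $\partial S$. If $P$ is a wall end, then $f(P)\ge f_+$; otherwise $P_1=0$. If $P'$ is a wall end, then $f(P')\le f_-$; otherwise $P'_2=0$.

Suppose that both are wall ends. Then
\[
(1+\sigma)L\ge f(P)-f(P')\ge f_+-f_-\ge\sigma A+B\ge(1+\sigma)L .
\]
So $f(P)=f_+$ and $f(P')=f_-$. Each of these boundary points is then in the relative interior of a segment of $S$ parallel to $e$. Hence both lines $f=f_\pm$ support $S$. This is impossible, because $f_+-f_-=o(1)$.

Suppose that only $P'$ is a wall end. Then $P'_1\le L$, so $f(P')>-\sigma L\ge-B\ge f_-$, a contradiction.

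Therefore $P'_2=0$, and so $P_2\le L$. If $P_1=0$, the link is triangular by Lemma~\ref{le:iso}. Otherwise $P$ is a wall end. It lies above the point $(P_1,\sigma P_1)\in S$, so it is on the upper boundary. Finally, $\sigma=1$ would give $f(P)<P_2\le L\le A\le f_+$, which is impossible.
\end{proof}

\begin{lemma}\label{le:faces}
All four faces of $S$ are segments, and $(1,1)$ is inward.
\end{lemma}

\begin{proof}
The distance from $y\in S$ to the northeast end of the chord of slope $1$ through $y$ is continuous on $S$. It vanishes at a point of $F$ only if that point is the whole northwest face or the whole southeast face. Except in that situation, $(1,1)$ is inward. When $(1,1)$ is inward, Lemmata~\ref{le:critical} and~\ref{le:ends} provide a triangular link, so $F$ is a segment. By symmetry, it is therefore enough to show that the southwest and northwest faces cannot both reduce to the same point.

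Suppose they do, and put the origin at this point. Near the origin,
\[
S=\{y:y_1\ge0,\ \varphi(y_1)\le y_2\le\psi(y_1)\},
\]
where $\varphi$ is convex, $\psi$ is concave and $\varphi(0)=\psi(0)=0$. Their right derivatives at $0$ satisfy $-1\le\sigma_-<\sigma_+\le1$. After a reflection we may assume $\sigma_+>0$. Any $(1,\sigma)$ with $\max\{\sigma_-,0\}<\sigma<\sigma_+$ is inward. Since $F$ is a point, no link is triangular. So for large $n$ there is a critical link with an arc and a point $P=(P_1,\psi(P_1))$ as in Lemma~\ref{le:ends}.

\medskip\noindent First case: $\sigma_-\ge0$.
Now $\varphi$ is nondecreasing and $\psi$ has slope at most $\sigma_+$. So $O$ contains the rectangle $[b_1-A,b_1]\times[b_2-B,b_2]$ and, to the west of it, a triangle with height $B$ and base $B/\sigma_+$. Thus
\[
\lambda(O)\ge L^2+\frac{L^2}{2\sigma_+}.
\]
Every point $y$ of the arc satisfies $(y_1-P_1)+(y_2-a_2)\le L$. So the part of $I$ to the east of $P$ has area at most $L^2/2$. The part to the west of $P$ lies above height $a_2\ge P_2-L$ and below the graph of $\psi$, whose slope there is $\sigma_+-o(1)$. Hence
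\[
\lambda(I)\le\frac{L^2}2+\frac{L^2}{2(\sigma_+-o(1))}.
\]
As $L>0$, this contradicts $\lambda(I)=\lambda(O)$ for large $n$.

\medskip\noindent Second case: $\sigma_-<0$.
Near the origin $\psi$ is strictly increasing and $\varphi$ is strictly decreasing. Reflecting in the horizontal axis, we obtain a second critical link, among the players who maximize $t$, with an arc that ends on the lower boundary. Let $q$ be the location of the southeast member of the first link, so that $q_1=a_1<P_1$. Let $q'$ and $q'-(\delta',\delta')$ be the locations of the members of the second link. The reflection exchanges the roles of $q$ and $q'$, so we may assume $q'_1\le q_1$.

We have $g\le0$ on $\SW(P)$. So the point $(q_1,\psi(q_1))$ is in the cell of the player at $q$. It lies in both $\NE(q)$ and $\NE(q')$, and hence $s(q')\le s(q)$. Since $q$ is extreme, $\delta'=0$ and $q'$ is extreme too. The region
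\[
\{y:q_1<y_1<P_1,\ \psi(q_1)<y_2<\psi(y_1)\}
\]
then lies in the cells of all players at $q$ or $q'$. There is no triple tie, so $q=q'$ and exactly two players are located there. They form the first link as well, since otherwise $O$ would be a triple tie.

The first link now gives
\[
q_2-\varphi(q_1)=B\ge L\ge P_2-q_2>\psi(q_1)-q_2 .
\]
The second link gives the opposite strict inequality, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Assume that there are equilibria for infinitely many $n$, and take one with $n$ large. Let $h$ be the least distance from a player to one of the four lines that contain the faces. By symmetry, suppose that it is attained for the southwest face $F$.

By Lemmata~\ref{le:ends} and~\ref{le:faces}, all critical links are triangular. Lemma~\ref{le:critical}(c) then shows that every active link is triangular and that $L_{i-1}+L_i=G_i>0$. So every extreme player belongs to an active link. The hypotenuse of $O$ lies in $F$, so every active link has $L+\delta=h$.

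\medskip\noindent Step 1: every active link has $\delta=0$.
Otherwise let $i$ be the last active link with $\delta_i>0$. Link $i+1$ is absent or inactive: if it were active, it would have $\delta_{i+1}=0$, and $O_i$ would be a triple tie. Thus $G_{i+1}=L_i$.

The point $Y=a^i+(0,L_i)$ lies on $\Gamma$ and in $\inte\NE(x^{i+1})$. If it were interior to $S$, the continuation of $\Gamma$ beyond $Y$ would give $G_{i+1}>L_i$. So $Y\in\partial S$. But $Y$ is in the relative interior of a segment of $S$, namely the one that leaves $b^i-(L_i,0)$ in the inward direction $(1,1)$. Hence $Y$ is on the northwest face. The distance from $x^{i+1}$ to the line of that face is $L_i-\delta_i<h$, contrary to the choice of $h$.

\medskip
So the extreme players come in pairs that share a location. Put the origin at one such pair, and let $\Delta$ be the diamond of radius $h$ around it. The cell of the pair agrees with $\Delta$ in $\NE(0)$ and in $\SW(0)$. By convexity $\Delta\subset S$. Moreover,
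\begin{equation}\label{eq:sep}
\text{no extreme player is at a point $z$ with }0<|t(z)|<2h,
\end{equation}
because she would create a triple tie in $O$.

\medskip\noindent Step 2: the cell of the pair is $\Delta$, up to a null set.
Let $y\in\Delta\cap\SE(0)$ and $\tau=|y|=-t(y)$. Suppose that a player at $z$ has $|y-z|<\tau$. Then $-2\tau<t(z)<0$ and $0\le s(z)<2\tau$. By \eqref{eq:sep}, $s(z)>0$. But then $z$ is strictly nearer than the pair to $(\tau,0)$, which is a point of the pair's cell. This contradiction and its mirror image show that the cell contains $\Delta$.

Since $F$ has positive length and $h=o(1)$, the face extends a fixed distance beyond $\Delta$ on at least one side, say the southeast. As $(1,1)$ is inward, the region $\{-h<s<2h,\ 0<-t<c_0\}$ lies in $\inte S$, for some $c_0>0$ independent of $n$.

Consider the front of the pair for the southeast direction. It is a graph $-t=\gamma(s)$ with $\gamma$ $1$-Lipschitz. In $S\cap\SE(0)$, the cell is the set $\{-t\le\gamma(s)\}$. For $|s|<h$ we have $h\le\gamma(s)=o(1)$. So this part of the front lies in $\inte(S\cap\SE(0))$, and its length is
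\[
\frac12\int_{-h}^h(1+|\gamma'(s)|)\,ds .
\]
The westward half-line from the origin meets $S$ in length $h$. By Lemma~\ref{le:foc}(a), reflected in the horizontal axis, the displayed length is at most $h$. So $\gamma$ is constant on $[-h,h]$.

Suppose that this constant exceeds $h$. Then the cell contains all points of $\SE(E)$ near $E=(h,0)$. Since $E\in\Gamma$, a third player is at distance $h$ from $E$. She is at least as near as the pair to every point of $\SE(E)$, which gives a triple tie. So the constant is $h$, and the cell has area $h^2/2$ in $\SE(0)$. By Lemma~\ref{le:ties} it has the same area in $\NW(0)$.

\medskip\noindent Step 3: propagation.
Suppose that the northwest side of $\Delta$ is not contained in $\partial S$. Then its relative interior lies in $\inte S$. By Step 2 there are points $y\in S$ outside the cell, with $t(y)>h>|s(y)|$, that converge to $(-h,0)$. Along a subsequence, one player, at $z$ say, is strictly nearer than the pair to all of them. Then $t(z)>0$, and in the limit $|z-(-h,0)|\le h$. Thus $s(z)=0$ and $t(z)\le2h$. By \eqref{eq:sep}, $z=(-h,h)$. This is the location of another extreme pair, whose diamond shares a side with $\Delta$.

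Iterate in both directions. We get a row of diamonds in $S$, resting on $F$, whose two end sides lie on the northwest and southeast faces. So the range of $t$ on $S$ is an integer multiple of $2h$. Also, $S$ contains both southwest vertices of the rectangle bounded by the lines of the four faces.

The pairs at the ends of the row are at distance $h$ from the northwest and southeast faces. The whole argument therefore applies to those faces as well. Hence $S$ contains all four vertices of the rectangle, and the range of $s$ on $S$ is also a multiple of $2h$. So $S$ is a rational diagonal rectangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let the ratio of the sides be $p/q$, with $p,q$ positive integers. For any integer $k\ge1$, tile $S$ by a $kp\times kq$ array of equal diamonds, of radius $h$ say. Place two players at the center of each tile that has a side on $\partial S$. Place one or two players at the center of each remaining tile. The optional second players play the role of the redundant players of \citet{FS}.

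Paired players earn $h^2$ and single players earn $2h^2$. The construction gives every $n$ with
\begin{equation}\label{eq:range}
k^2pq+2k(p+q)\le n\le2k^2pq ,
\end{equation}
and these intervals cover all large integers. We check that every such profile is an equilibrium.

Put the origin at the deviating player. Let $D$ be the distance to the infinite lattice of centers. It is even, periodic and at most $h$, and $D(y)=|y|$ when $|y|\le h$. Let $\theta(u)$ equal $1$, $\frac12$ or $0$ according as $u$ is positive, zero or negative. For any $z$,
\begin{equation}\label{eq:entry}
\int_{\mathbb R^2}\theta(D(y)-|y-z|)\,dy=\int_{|y-z|\le h}\theta(D(y)-D(y-z))\,dy=h^2 .
\end{equation}
Indeed, the second integral is over one period, of area $2h^2$, and the substitution $y\mapsto z-y$ changes its integrand $\theta$ into $1-\theta$.

A deviation to $z$ earns at most $\int_S\theta(r_i(y)-|y-z|)\,dy$. For a paired player $r_i=D$ on $S$, so by \eqref{eq:entry} she earns at most $h^2$.

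For a single player $r_i=D$ outside her tile. Inside it $r_i(y)\le2h-|y|$, because the four adjacent centers are occupied. Let $K=\{y:|y|+|y-z|\le2h\}$. On $S$ we then have
\[
\theta(r_i(y)-|y-z|)\le\theta(D(y)-|y-z|)+\mathbf 1_K(y)\,\theta(|y-z|-|y|).
\]
By the symmetry $y\mapsto z-y$, the last term has integral $\lambda(K)/2$ over the plane. The set $K$ lies in the diamond of radius $h$ around $z/2$. So the deviation earns at most $h^2+h^2=2h^2$.
\end{proof}

\section{Efficiency of equilibria}\label{se:eff}

Following \citet{FS}, we evaluate a profile by the distance that consumers travel,
\[
C(\bx)=\int_S\min_i|y-x^i|\,d\lambda(y).
\]
The price of anarchy $\PoA(n)$ is the supremum of $C$ over equilibria, divided by $\min_{S^n}C$. The price of stability $\PoS(n)$ is defined with the infimum instead.

Since most markets have no pure equilibrium, we also allow randomization. A distribution on $S^n$ is a \emph{coarse correlated equilibrium} if no player gains in expectation by switching to a fixed location. This includes all pure and mixed Nash equilibria. Let $\PoA^*(n)$ be the supremum of $\mathbb E\,C$ over these distributions, divided by $\min_{S^n}C$. The game and these ratios make sense for any norm on $\mathbb R^d$, with $\lambda$ the Lebesgue measure.

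\begin{theorem}\label{th:eff}
\begin{enumerate}[\rm(a)]
\item For every $d\ge2$, every norm on $\mathbb R^d$ and every compact convex $S\subset\mathbb R^d$ with nonempty interior,
\[
\limsup_{n\to\infty}\PoA^*(n)\le2^{1/d}.
\]
\item For a rational diagonal rectangle with the Manhattan distance,
\[
\lim_{n\to\infty}\PoA(n)=\sqrt2,\qquad\lim_{n\to\infty}\PoS(n)=1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The constant in (a) is attained in every dimension. Take a cube with the maximum norm, divide it into $k^d$ equal cubes, and place two players at each center. The symmetry used in \eqref{eq:entry} shows that no deviation earns more than half a small cube, so this is an equilibrium. Its cost is asymptotically $2^{1/d}$ times that of the finest cubic array with at most $2k^d$ centers.
\end{remark}

\begin{remark}
In the Manhattan plane, mixed equilibria exist for every $S$ and $n$. \citet{SZ} prove that, for compact metric action sets, a bounded upper hemicontinuous payoff correspondence with nonempty compact convex values has a measurable selection that admits a mixed equilibrium. Apply this to
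\[
\bx\mapsto\Bigl\{u\in\mathbb R^n:u_i\ge\lambda(V_i)\text{ for all }i,\ \sum_iu_i=\Lambda\Bigr\},
\]
whose graph is closed because $\lambda(V_i)$ is lower semicontinuous. In the resulting equilibrium, $\mathbb Eu_i\ge\mathbb E\Phi_i(z)$ for all $z$. The proof of \eqref{eq:secure} then gives $\mathbb Eu_i\ge\mathbb E\rho_i(z,\bx^{-i})$ for all $z\in S$. In particular $\mathbb Eu_i\ge\mathbb E\rho_i$. Both sides sum to $\Lambda$, so they are equal, and the same strategies form a mixed equilibrium of $\mathcal L(n,S)$.
\end{remark}

\subsection{Proofs}

Let $\omega$ be the volume of the unit ball, and write $D(y)=\min_i|y-x^i|$. Since $\lambda\{D\le u\}\le n\omega u^d$, every profile satisfies
\begin{equation}\label{eq:opt}
C(\bx)\ge\int_0^\infty(\Lambda-n\omega u^d)_+\,du=\frac{d}{d+1}\,\Lambda\Bigl(\frac{\Lambda}{n\omega}\Bigr)^{1/d}=:c_n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:eff}(a)]
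In a coarse correlated equilibrium some player expects at most $\Lambda/n$. By switching to $z$ she would serve every $y$ with $|y-z|<D(y)$. Integrating over $z\in S$ gives
\begin{equation}\label{eq:random}
\mathbb E\int_S\lambda\{z\in S:|z-y|<D(y)\}\,dy\le\frac{\Lambda^2}n .
\end{equation}
By convexity the integrand is at least $\Lambda(D(y)/\diam S)^d$. So $\mathbb E\int_SD^d=O(1/n)$.

Assign each consumer to the nearest player of lowest index. By the triangle inequality and the convexity of $S$, the set assigned to $i$ is empty or star-shaped about $x^i$. It is thus a union of maximal segments issuing from $x^i$. Let $R(y)$ be the length of the segment that contains $y$. For any measurable union $U$ of such segments, polar coordinates give
\begin{equation}\label{eq:polar}
\int_UD=\frac d{d+1}\int_UR,\qquad\int_UD^d=\frac12\int_UR^d .
\end{equation}

Put $\eta=n^{-1/(d+1)}$. Let $U$ be the union of the segments of length at most $\eta$ that start at distance more than $2\eta$ from $\partial S$. On $U$ the integrand in \eqref{eq:random} equals $\omega D^d$. By \eqref{eq:polar} and H\"older's inequality,
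\[
\mathbb E\int_UD\le\frac d{d+1}\Lambda^{1-1/d}\Bigl(2\,\mathbb E\int_UD^d\Bigr)^{1/d}\le2^{1/d}c_n .
\]
A point of $S\setminus U$ either has $R>\eta$ or lies within $3\eta$ of $\partial S$. By Markov's inequality and \eqref{eq:polar}, $\mathbb E\lambda(S\setminus U)=O(n^{-1}\eta^{-d})+O(\eta)=o(1)$. H\"older's inequality now gives $\mathbb E\int_{S\setminus U}D=o(n^{-1/d})$. These bounds are uniform over all coarse correlated equilibria, and \eqref{eq:opt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eff}(b)]
The mean distance to the center of a diamond of radius $h$ is $2h/3$. So the equilibrium with $k^2pq$ tiles built in Section~\ref{se:exist} costs $c_n\sqrt{n/(k^2pq)}$. For the largest $k$ allowed by \eqref{eq:range}, we have $k^2pq\sim n$. Hence $\min C\sim c_n$ and $\PoS(n)\to1$. For the smallest such $k$, we have $k^2pq\sim n/2$. Hence $\liminf\PoA(n)\ge\sqrt2$, and part (a) gives the matching upper bound.
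\end{proof}

\section{Examples}\label{se:ex}

For the most familiar markets, the argument of Section~\ref{se:exist} also covers small numbers of players.

\subsection{The disc}

\begin{proposition}\label{pr:disc}
Let $S$ be strictly convex and symmetric about both coordinate axes, for instance a disc. Then $\mathcal L(n,S)$ has no equilibrium for any $n\ge3$.
\end{proposition}

\subsection{The square}

\begin{proposition}\label{pr:rect}
Let $S$ be a rectangle with sides parallel to the axes and aspect ratio $\mu\ge1$. Then $\mathcal L(n,S)$ has no equilibrium for any $n>2\mu$. In particular, $[0,1]^2$ has none for any $n\ge3$.
\end{proposition}

By Theorem~\ref{th:main}(a), the same square turned by $45$ degrees has equilibria for all large $n$.

\subsection{The grid}

For $N\ge2$, let $S_N$ be the network formed by the segments $\{j/N\}\times[0,1]$ and $[0,1]\times\{j/N\}$, $0\le j\le N$. In the network game $\mathcal L(n,S_N)$ of \citet{FS}, players choose arbitrary points of $S_N$, consumers are distributed by length, and distances are measured along shortest paths. Their threshold guarantees an equilibrium whenever $n\ge16N(N+1)$.

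\begin{theorem}\label{th:grid}
There is $c>0$ such that $\mathcal L(n,S_N)$ has no equilibrium when $3\le n\le cN^2$. The same holds for the discrete Voronoi game, in which players choose vertices of $S_N$ and each vertex is divided equally among the nearest players.
\end{theorem}

The proof is by compactness and gives no explicit value of $c$.

\subsection{Proofs}

\subsubsection*{The disc and the square}

\begin{proof}[Proof of Propositions~\ref{pr:disc} and~\ref{pr:rect}]
Center $S$ at the origin and take an equilibrium with $n\ge3$. Let $M=\max_i|x^i|$. After reflections, the minimum of $s$ over the players is $-M$. The extreme players are then exactly those in $\SW(0)$ with norm $M$.

For $y\in\inte\NE(0)$ we have $|y-x^j|\le|y|+M$, with equality if and only if $j$ is extreme. Not all players are extreme, since there is no triple tie. Hence
\begin{equation}\label{eq:gpos}
g>0\quad\text{on }\inte\NE(0).
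\end{equation}
By \eqref{eq:Gpos}, Lemma~\ref{le:critical} applies. Take a critical link. Its points $a$ and $b$ lie in $S\cap\SW(0)$.

The link is not triangular, because the faces of $S$ are points. By Lemma~\ref{le:iso}, some $y\in\Gamma\cap\inte\NE(a)$ is not interior to $S$. Join $y$ to a point of $\inte(S\cap\NE(a))$ close to $a$. This segment lies in $\SW(y)$, so it contains a point $P\in\partial S\cap\inte\NE(a)$ with $g(P)\le0$.

By \eqref{eq:gpos}, after exchanging the coordinates if necessary, $P_2\le0$. Then $P_1>0$: otherwise $|P_1|<|a_1|$ and $|P_2|<|a_2|$, and $P$ would be interior to $S$. Let $w(u)$ be the half-width of $S$ at height $u$. This function is even and concave, and $P_1=w(P_2)$.

For $0<\xi<P_1$ we have $g(\xi,P_2)\le0$. By \eqref{eq:gpos}, $\Gamma$ meets the segment $\{\xi\}\times[P_2,0]$, which lies in $\inte(S\cap\NE(a))$. Therefore
\[
L\ \ge\ w(P_2)\ \ge\ w(b_2)\ \ge\ w(b_2)+b_1=A\ \ge\ L .
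\]
So $b_1=0$ and $w(b_2)=w(P_2)$. Since $b_2<P_2\le0$, the function $w$ is constant on $[b_2,-b_2]$. This is impossible if $S$ is strictly convex, which proves Proposition~\ref{pr:disc}.

Now let $S=[-w,w]\times[-H,H]$. As $b_1=0$, both players of the link are at $(0,-M)$. Hence $H-M=B\ge L=w$. All players have norm at most $M$. So any player who moves to $(0,-M-\eps)$ serves every consumer below that height. Every payoff is therefore at least $2w(H-M)\ge2w^2$. Thus $2w^2n\le4wH$, which gives $n\le2\mu$.
\end{proof}

\subsubsection*{The grid}

\begin{proof}[Proof of Theorem~\ref{th:grid}]
We treat both versions together. Normalize the consumer measure to have mass one, so that it approximates area on scales much larger than $1/N$. The network distance exceeds the Manhattan distance by at most $2/N$. The two are equal for points that differ by at least $1/N$ in each coordinate. Suppose that there is a sequence of equilibria with $n\ge3$ and $n/N^2\to0$. We pass to subsequences freely.

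\medskip\noindent First case: $n$ is constant.
The profiles converge to a profile in $[0,1]^2$. Deviations to a vertex next to $z$ show that the limit payoff of player $i$ is at least $\Phi_i(z)$, for every $z\in[0,1]^2$. So $\sum_i\pi_i\le1$. By Lemma~\ref{le:ties} the limit is an equilibrium on the square, contrary to Proposition~\ref{pr:rect}.

\medskip\noindent Second case: $n\to\infty$.
Let $R$ be the largest distance from a consumer to the nearest shop. Diamonds of radius $R+1/N$ around the shops cover the square, so $NR\to\infty$. Any player can move to the worst-served consumer. Hence all payoffs are at least $c_1R^2$, for an absolute constant $c_1>0$, and so $R\to0$.

Divide lengths by $R$ and masses by $R^2$. The mesh now tends to zero, and the squares exhaust the quadrant $Q=[0,\infty)^2$. Every consumer is within distance $1$ of a shop, and every payoff is at least $c_1$. So each bounded set contains a bounded number of players. Label the players by their distance from the corner. By a diagonal argument, their locations converge to a locally finite configuration $(x^i)$ in $Q$, and their payoffs converge to numbers $\rho_i$.

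Use the notation of Section~\ref{se:exist} for this configuration, with $S=Q$. All cells are bounded, and there are finitely many extreme players. As in the first case, $\rho_i\ge\Phi_i(z)$ for $z\in Q$. This extends to all $z\in\mathbb R^2$ by projecting each coordinate onto $[0,\infty)$. Thus
\begin{equation}\label{eq:limit}
\rho_i\ge\pi_i\ge\lambda(C_i^{\iota,\kappa})\quad\text{for all }\iota,\kappa .
\end{equation}
We cannot sum over all players as in Lemma~\ref{le:ties}, so we recover its conclusions for the extreme players directly.

Let $i$ be extreme, and let $\tau_\NE,\tau_\SW,\tau_\NW,\tau_\SE$ be the areas of $T_i$ in the quadrants of $x^i$. Put $U_i=T_i\cap(\NE(x^i)\cup\SW(x^i))$. Write $\rho_i=\lambda(V_i)+u_i+v_i$, where $u_i$ and $v_i$ are the limits of the demand that $i$ serves in $U_i$ and in $T_i\setminus U_i$. These sets are polygonal, so their boundaries carry no mass in the limit. By \eqref{eq:limit},
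\begin{equation}\label{eq:uv}
u_i+v_i\ge\max\{\tau_\NE,\tau_\SW\}+\max\{\tau_\NW,\tau_\SE\}.
\end{equation}

We claim that $v_i\le\max\{\tau_\NW,\tau_\SE\}$. Players who tie with $i$ on positive area in $\NW(x^i)\cup\SE(x^i)$ have the same value of $t$ as $i$. Since $i$ is extreme, they lie on the half-line from $x^i$ in direction $(1,1)$. If no other player is on this half-line, then $v_i=0$. Otherwise the nearest one, $j$, takes part in all these ties. Before the limit, and away from the sides of their quadrants, the network distances to $i$ and to $j$ differ by a constant in the northwest and by the opposite constant in the southeast. So either $j$ beats $i$ throughout one of the two tie regions, or $i$ obtains at most half of each. This proves the claim.

By \eqref{eq:uv}, $u_i\ge\max\{\tau_\NE,\tau_\SW\}\ge\frac12\lambda(U_i)$. Almost every point of $U_i$ also lies in $U_j$ for another extreme player $j$. Summing over the extreme players,
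\[
\lambda\Bigl(\bigcup_iU_i\Bigr)\ge\sum_iu_i\ge\frac12\sum_i\lambda(U_i)\ge\lambda\Bigl(\bigcup_iU_i\Bigr).
\]
So equality holds throughout, and \eqref{eq:uv} gives $v_i=\max\{\tau_\NW,\tau_\SE\}$. If $i$ shares her location with $j$, then also $v_i+v_j\le\tau_\NW+\tau_\SE$, which forces $\tau_\NW=\tau_\SE$. We have shown that, for extreme players:
\begin{enumerate}[(i)]
\item $\tau_\NE=\tau_\SW$, and almost no point lies in three of the sets $U_i$;
\item $\lambda(C_i^{+1,\kappa})=\pi_i$ for at least one sign $\kappa$, and for both signs if $i$ shares her location.
\end{enumerate}

These are the only consequences of equilibrium used in the proofs of Lemmata~\ref{le:foc}(b), \ref{le:critical} and~\ref{le:iso}. Those proofs involve only a bounded part of $Q$, so they apply here. Every open northeast quadrant with apex in $Q$ lies in $\inte Q$. Hence $G_i>0$ for all extreme players, a critical link exists, and it is triangular. But its outer region $O=Q\cap\SW(b)$ is a rectangle. This contradiction completes the proof.
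\end{proof}

\begin{thebibliography}{99}

\bibitem[Aoyagi and Okabe(1993)]{AO}
M.~Aoyagi and A.~Okabe. Spatial competition of firms in a two-dimensional bounded market. \emph{Regional Science and Urban Economics} 23, 1993.

\bibitem[Bulteau et~al.(2016)]{BFT}
L.~Bulteau, V.~Froese, and N.~Talmon. Multi-player diffusion games on graph classes. \emph{Internet Mathematics} 12, 2016. arXiv:1412.2544.

\bibitem[Byrne et~al.(2023)]{BFKK}
T.~Byrne, S.~P. Fekete, J.~Kalcsics, and L.~Kleist. Competitive location problems: balanced facility location and the one-round Manhattan Voronoi game. \emph{Annals of Operations Research} 321, 2023. arXiv:2011.13275.

\bibitem[Cheong et~al.(2004)]{CHLM}
O.~Cheong, S.~Har-Peled, N.~Linial, and J.~Matou\v{s}ek. The one-round Voronoi game. \emph{Discrete \& Computational Geometry} 31, 2004.

\bibitem[D\"urr and Thang(2007)]{DT}
C.~D\"urr and N.~K. Thang. Nash equilibria in Voronoi games on graphs. In \emph{Proceedings of ESA}, 2007. arXiv:cs/0702054.

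\bibitem[Eaton and Lipsey(1975)]{EL}
B.~C. Eaton and R.~G. Lipsey. The principle of minimum differentiation reconsidered: some new developments in the theory of spatial competition. \emph{Review of Economic Studies} 42, 1975.

\bibitem[Fournier(2019)]{Fou}
G.~Fournier. General distribution of consumers in pure Hotelling games. \emph{International Journal of Game Theory} 48, 2019. arXiv:1602.04851.

\bibitem[Fournier and Scarsini(2019)]{FS}
G.~Fournier and M.~Scarsini. Location games on networks: existence and efficiency of equilibria. \emph{Mathematics of Operations Research} 44, 2019. arXiv:1601.07414.

\bibitem[Frongillo et~al.(2026)]{FHMT}
R.~Frongillo, M.~Hsu, M.~Monroe, and A.~Thilagar. Equilibria in large position-optimization games. arXiv:2602.15225, 2026.

\bibitem[Hotelling(1929)]{Hot}
H.~Hotelling. Stability in competition. \emph{Economic Journal} 39, 1929.

\bibitem[Kneser(1951)]{Kne}
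M.~Kneser. \"Uber den Rand von Parallelk\"orpern. \emph{Mathematische Nachrichten} 5, 1951.

\bibitem[N\'u\~nez and Scarsini(2016)]{NS}
M.~N\'u\~nez and M.~Scarsini. Competing over a finite number of locations. \emph{Economic Theory Bulletin} 4, 2016.

\bibitem[Okabe and Aoyagi(1991)]{OA}
A.~Okabe and M.~Aoyagi. Existence of equilibrium configurations of competitive firms on an infinite two-dimensional space. \emph{Journal of Urban Economics} 29, 1991.

\bibitem[Okabe and Suzuki(1987)]{OS}
A.~Okabe and A.~Suzuki. Stability of spatial competition for a large number of firms on a bounded two-dimensional space. \emph{Environment and Planning A} 19, 1987.

\bibitem[P\'alv\"olgyi(2011)]{Pal}
D.~P\'alv\"olgyi. Hotelling on graphs. Mimeo, 2011.

\bibitem[Shaked(1975)]{Sha}
A.~Shaked. Non-existence of equilibrium for the two-dimensional three-firms location problem. \emph{Review of Economic Studies} 42, 1975.

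\bibitem[Simon and Zame(1990)]{SZ}
L.~K. Simon and W.~R. Zame. Discontinuous games and endogenous sharing rules. \emph{Econometrica} 58, 1990.

\bibitem[Sun et~al.(2020)]{SSXZ}
X.~Sun, Y.~Sun, Z.~Xia, and J.~Zhang. The one-round multi-player discrete Voronoi game on grids and trees. \emph{Theoretical Computer Science} 838, 2020.

\bibitem[Wendell and Hurter(1973)]{WH}
R.~E. Wendell and A.~P. Hurter. Location theory, dominance, and convexity. \emph{Operations Research} 21, 1973.

\end{thebibliography}

\end{document}
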